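\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\usup}{\overline{u}}

\begin{document}

\title[Large solutions beyond the Hardy constant]{Large solutions to elliptic equations with Hardy potential and exponential nonlinearity beyond the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $-\Delta u-\mu\delta^{-2}u+\lambda e^u=0$ which tend to infinity at the boundary of a bounded smooth domain, $\delta$ being the distance to the boundary. Bandle, Moroz and Reichel proved existence and uniqueness for $\mu\ge0$ below the Hardy constant and asked what happens for the remaining values. We show that their result persists at the Hardy constant and fails for every larger $\mu$. There is then a finite threshold $\lambda^*$, given by a variational formula, such that a large solution exists for $\lambda<\lambda^*$ and no solution at all exists for $\lambda>\lambda^*$. In the plane no regularity of the domain is needed, and the number of large solutions is at least two, one or zero according as $\lambda$ is below, at or above the threshold.
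\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and put $\delta(x)=\mathrm{dist}(x,\partial\Omega)$. We consider the equation
\begin{equation}\label{eq}
-\Delta u-\frac{\mu}{\delta^2}u+\lambda e^u=0\quad\text{in }\Omega,
\end{equation}
where $\mu\in\R$ and $\lambda>0$. A solution is called {\sl large} if $u(x)\to\infty$ as $x\to\partial\Omega$. The parameter $\lambda$ only records the size of the domain: $u$ solves \eqref{eq} if and only if $u(\cdot/\sqrt\lambda)$ solves the equation with $\lambda=1$ in $\sqrt\lambda\,\Omega$. The Hardy constant
$$
C_H(\Omega)=\inf_{0\ne\phi\in C_c^\infty(\Omega)}\frac{\int_\Omega|\nabla\phi|^2\,dx}{\int_\Omega\delta^{-2}\phi^2\,dx}
$$
is not affected by this dilation.

For smooth domains Bandle, Moroz and Reichel \cite{BMR10} proved that \eqref{eq} has no large solution if $\mu<0$ and exactly one if $0\le\mu<C_H(\Omega)$. They asked whether a large solution exists when $\mu\ge C_H(\Omega)$ \cite[Section 7, Question 2]{BMR10}. For absorption terms vanishing at $u=0$, first treated in \cite{BMR08}, the Hardy constant is no obstacle. Du and Wei \cite{DW} for powers, and Marcus \cite{Ma} for a class of convex functions including $e^u-1$, obtained a unique positive large solution in $C^2$ domains for every $\mu>0$. These theorems do not apply to \eqref{eq}, whose large solutions change sign when $\lambda$ is large. We shall see that the answer for \eqref{eq} is different.

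Let $\mathcal A_\mu$ be the set of nonnegative $\phi\in L^1(\Omega)$ with compact support in $\Omega$ for which the distribution $g=\Delta\phi+\mu\delta^{-2}\phi$ is a probability density. Define $\lambda^*=\lambda^*(\mu,\Omega)$ by
\begin{equation}\label{formula}
1+\log\lambda^*=\inf_{\phi\in\mathcal A_\mu}\int_\Omega g\log\frac g\phi\,dx .
\end{equation}
Here $\inf\emptyset=\infty$, and the integrand is $0$ where $g=0$ and $\infty$ where $\phi=0<g$.

\medskip

{\sc Main result.} {\sl Let $\mu>0$ and let $\Omega$ be a bounded domain, of class $C^2$ if $N\ge3$.
\smallskip

i) If $\mu\le C_H(\Omega)$, then $\lambda^*=\infty$ and \eqref{eq} has exactly one large solution for every $\lambda>0$.
\smallskip

ii) If $\mu>C_H(\Omega)$, then $0<\lambda^*<\infty$. For $\lambda<\lambda^*$ there is a large solution which dominates all other solutions; it is the only stable large solution. For $\lambda>\lambda^*$ equation \eqref{eq} has no solution, whatever its boundary behavior.
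\smallskip

iii) Let $\mu>C_H(\Omega)$, and suppose that $N\le2$, or $\mu\le1/4$, or $\Omega$ is a ball. Then there are at least two large solutions for every $\lambda<\lambda^*$, and exactly one for $\lambda=\lambda^*$.
\smallskip

iv) Let $\mu>C_H(\Omega)$, and suppose that $N\le4$ or $\mu\ge\mu_N$, a constant depending only on $N$. Then there is exactly one large solution for $\lambda=\lambda^*$, and there are at least two for all $\lambda<\lambda^*$ close to $\lambda^*$.
\smallskip

v) Every large solution satisfies
\begin{equation}\label{asym}
u=\log\frac1{\delta^2}+\log\log\frac1{\delta^2}+\log\frac\mu\lambda+o(1)\quad\text{as }x\to\partial\Omega .
\end{equation}}

For $\lambda=1$ and a fixed smooth domain, large solutions therefore exist a little beyond $C_H(\Omega)$, and again for large $\mu$. In a big domain there is a gap in between, whose ends we locate in Corollary \ref{gap}. Statement v), which sharpens the relation $u\sim\log\delta^{-2}$ of \cite{BMR10}, holds in every bounded domain. On the other hand, i) fails in the punctured ball if $N\ge3$. The cases left open by iii) and iv) are listed at the end of the paper.

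The picture resembles that of the Gelfand problem, and several of our steps have models there: the stable branch and the second solution \cite{CR}, regularity below the extremal parameter \cite{BCMR}, and uniqueness at that parameter \cite{Mar}. The particular difficulty of \eqref{eq} is that for $\mu>1/4$ the linear part has no positive super-solutions near $\partial\Omega$. The Phragm\'en--Lindel\"of method of \cite{BMR08,BMR10} is then unavailable, and we must prevent the negative set of the maximal solution from reaching the boundary by other means.

Section \ref{s-2} collects notation and standard facts. A priori bounds are derived in Section \ref{s-3} and the expansion \eqref{asym} in Section \ref{s-4}. In Section \ref{s-5} we construct the maximal solution and identify $\lambda^*$, and in Section \ref{s-6} we show that the maximal solution is large. Section \ref{s-7} deals with uniqueness and multiplicity. Section \ref{s-8} contains the counterexample, the description of the gap and some open problems.

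\section{Definitions and tools}\label{s-2}

From now on $\mu>0$, and $\Omega$ is an arbitrary bounded domain unless more is stated. We write
$$
V=\delta^{-2},\qquad \ell=\log V,\qquad \L_\mu=-\Delta-\mu V,\qquad \E_\mu(\phi)=\int_\Omega(|\nabla\phi|^2-\mu V\phi^2)\,dx,
$$
and $\Omega_\rho=\{x\in\Omega:\delta<\rho\}$, $\Gamma_\rho=\{x\in\Omega:\delta=\rho\}$, $\rho_0=\max\delta$. The ball with center $x$ and radius $\delta(x)/2$ is denoted by $B^x$, and $\langle f\rangle_x$ is the mean of $f$ over $B^x$. We fix smooth domains $G_k$ with $\overline{G}_k\subset G_{k+1}$ and $\bigcup G_k=\Omega$. Test functions are Lipschitz and compactly supported.

\subsection{Sub-solutions and stability}
A {\sl sub-solution} of \eqref{eq} is a continuous function with $\L_\mu u+\lambda e^u\le0$ in the sense of distributions. Solutions are of class $C^2$. The maximum of two sub-solutions is a sub-solution. If $u$ is a sub-solution, $\omega\in C^2$ and $u-\omega$ has a local maximum at $y$, then $\lambda e^u\le\mu Vu+\Delta\omega$ at $y$. A solution $u$ is {\sl stable} if $\E_\mu(\phi)+\lambda\int e^u\phi^2\ge0$ for all test functions $\phi$.

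\subsection{Hardy constant}
If $h>0$ is $C^2$ near the support of a test function $\phi$, then Picone's inequality reads
\begin{equation}\label{picone}
\E_\mu(\phi)\ge\int\frac{\L_\mu h}{h}\,\phi^2 .
\end{equation}
If $\mu\le C_H(\Omega)$, the equation $\L_\mu h=0$ has a positive solution in $\Omega$ \cite{Ag}. If $\mu>C_H(\Omega)$, we fix a test function $\phi_0\ge0$ with $\E_\mu(\phi_0)<0$. We call its support $S$ and assume that $S\subset G_1$. Applying \eqref{picone} to $h=-u$ we see that
\begin{equation}\label{sign}
\max_S u\ge0\quad\text{for every solution $u$ of \eqref{eq} defined near $S$.}
\end{equation}

If $\Omega$ is of class $C^2$, then $0<C_H(\Omega)\le1/4$ \cite{MMP}, and near the boundary $\delta$ is $C^2$ with bounded Laplacian. We shall use the barrier $\psi=\delta^{1/2}-\delta$, cf.\ \cite{BMR08}. For small $\rho$ it satisfies
\begin{equation}\label{psi}
\psi>0,\qquad \L_{1/4}\psi=\frac1{4\delta}+O(\delta^{-1/2})>0\quad\text{in }\Omega_\rho .
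\end{equation}

\subsection{Local estimates}
We use Harnack's inequality for nonnegative functions with $|\Delta f|\le Cf$ \cite[Theorem 8.20]{GT}, and the local maximum principle \cite[Theorem 4.1]{HL} in the form
\begin{equation}\label{lmp}
v(x)\le C\langle v\rangle_x\quad\text{if }v\in H^1_{loc}(\Omega)\cap C(\Omega),\ v\ge0,\ \L_\mu v\le0 .
\end{equation}
Some arguments need the hypothesis
$$
\text{(A)}\qquad N\le2,\ \text{ or $\Omega$ is a ball.}
$$
In a ball we take $G_k$ and $\phi_0$ radial, which is possible because first eigenfunctions are radial. Under (A), every $f\ge0$ (radial in the case of a ball) satisfies
\begin{equation}\label{mean}
\langle f\rangle_x\le\frac{C}{\ell(x)}\int_{\Omega_{2\delta(x)}}V\ell f\quad\text{for $x$ near }\partial\Omega .
\end{equation}
Indeed $|B^x|V(x)\ge c>0$ if $N\le2$. In a ball, $\Omega_{2\delta(x)}$ contains at least $c\,\delta(x)^{1-N}$ disjoint rotated copies of $B^x$.

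\section{A priori bounds}\label{s-3}

We begin with an estimate of Keller--Osserman type \cite{Ke,Os} in which the leading constant is sharp.

\begin{lemma}\label{upper}
Let $\lambda$ range over a compact subset of $(0,\infty)$.
\begin{itemize}
\item[(i)] The sub-solutions in an open set $G\subset\Omega$ are uniformly bounded above on compact subsets of $G$.
\item[(ii)] The sub-solutions in $\Omega$ satisfy $\lambda e^u\le(\mu+o(1))V\ell$ as $\delta\to0$, uniformly.
\item[(iii)] If $u$ is a sub-solution in $\Omega$, $r<\delta(x)$ and $\lambda>\frac{\mu}{e(\delta(x)-r)^2}+\frac{8N}{r^2}$, then $u(x)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be a sub-solution near $\overline{B_r(x)}$, where $r<\delta(x)$. The function $\omega(y)=-2\log(1-|y-x|^2/r^2)$ is nonnegative and satisfies $\Delta\omega\le8Nr^{-2}e^\omega$. Let $m\ge u(x)$ be the maximum of $u-\omega$ in $B_r(x)$. At a maximum point $\lambda e^m\le\mu V(m+\omega)e^{-\omega}+8Nr^{-2}$. Hence
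\begin{equation}\label{KO}
\lambda e^m\le\frac{\mu}{(\delta(x)-r)^2}\min\{m_++1,\,e^{m-1}\}+\frac{8N}{r^2}.
\end{equation}
The first term in the minimum gives (i) and the second gives (iii). With $r=\theta\delta(x)$ and $\theta\in(0,1)$ fixed, \eqref{KO} yields $m_+\le(1+o(1))\ell(x)$. Inserting this in \eqref{KO} we get $\lambda e^m\le(\mu(1-\theta)^{-2}+o(1))V(x)\ell(x)$. Since $\theta$ is arbitrary, (ii) follows.
\end{proof}

Above the Hardy constant there are lower bounds as well. If $\Omega$ is of class $C^2$ and $x$ is near the boundary, let $\xi$ be its nearest boundary point. Put $T_xy=\xi+\delta(x)Oy$, where $O$ is orthogonal and $T_xe_N=x$. As $\delta(x)\to0$,
\begin{equation}\label{flat}
\delta(T_xy)/\delta(x)\to y_N\quad\text{locally uniformly in }\R^N_+=\{y_N>0\}.
\end{equation}

\begin{lemma}\label{lower}
Let $\lambda$ range over a compact subset of $(0,\infty)$.
\begin{itemize}
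\item[(i)] If $\mu>C_H(\Omega)$, the solutions in $G_{k+1}$ are uniformly bounded in $G_k$.
\item[(ii)] If $\Omega$ is of class $C^2$ and $\mu>1/4$, there are $C,\rho>0$ such that $|u|\le C\ell$ in $\Omega_\rho$ for all solutions in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{upper} there is $M$ such that $f=M-u\ge1$ in a fixed neighborhood of $\overline G_k$. There $|\Delta f|\le Cf$, while $\min_Sf\le M$ by \eqref{sign}. Now apply Harnack's inequality.

(ii) The Hardy constant of the half-space is $1/4$. So there is $\phi\in C_c^\infty(\R^N_+)$ with $\int|\nabla\phi|^2<\mu\int y_N^{-2}\phi^2$. Let $G\Subset\R^N_+$ be a domain containing $e_N$ and the support of $\phi$. If $\delta(x)$ is small, then $\E_\mu(\phi\circ T_x^{-1})<0$ by \eqref{flat}. As in \eqref{sign}, $u\circ T_x\ge0$ somewhere on the support of $\phi$. By Lemma \ref{upper}(ii) the function $f=3\ell(x)-u\circ T_x$ satisfies $f\ge\ell(x)$ and $|\Delta f|\le Cf$ in $G$. Harnack's inequality gives $f(e_N)\le C\ell(x)$.
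\end{proof}

\section{Asymptotic behavior of large solutions near the boundary}\label{s-4}

\begin{theorem}\label{t-asym}
Every solution of \eqref{eq} with $\liminf_{x\to\partial\Omega}u>0$ is large and satisfies \eqref{asym}, that is, $\lambda e^u/(\mu V\ell)\to1$ as $x\to\partial\Omega$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{upper}(ii). Suppose that $u\ge m>0$ in $B_r(x)$, where $r=\theta\delta(x)$ and $0<\theta\le1/2$, and that $u(x)<m+\kappa$. Then $u(y)-m-\kappa(1-|y-x|^2/r^2)$ has a negative minimum inside the ball. At the minimum point $m\le u<m+\kappa$ and $\Delta u\ge-2N\kappa/r^2$. The equation gives
\begin{equation}\label{touch}
\lambda e^{m+\kappa}\ge V(x)\Big(\frac{\mu m}{(1+\theta)^2}-\frac{2N\kappa}{\theta^2}\Big).
\end{equation}
For $\theta=1/2$ and $\kappa\le c_0m$, with $c_0=\mu/(36N)$, this implies
\begin{equation}\label{touch2}
\lambda e^{m+\kappa}\ge\tfrac29\,\mu mV(x).
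\end{equation}

{\sl Step 1.} Choose $m_0>0$ and $\rho$ such that $u\ge m_0$ in $\Omega_\rho$ and $\lambda e^{m_0}<\frac29\mu m_0\rho^{-2}$. Put $\kappa=\min\{1,c_0m_0\}$. We claim that $u\ge m_0+j\kappa$ in $\Omega_{2^{-j}\rho}$ for all $j\ge0$. If this held for $j$ and failed for $j+1$, then \eqref{touch2} would give $\lambda e^{m_0+j+1}\ge\frac29\mu m_04^{j+1}\rho^{-2}$, which is false. Thus $\gamma:=\liminf_{x\to\partial\Omega}u/\ell>0$.

{\sl Step 2.} Suppose that $\gamma<1$. Choose $c\in(0,c_0]$ and $\gamma'<\gamma$ with $\gamma<(1+c)\gamma'<1$. For $x$ near the boundary we have $u\ge m:=\gamma'\ell(x)$ in $B^x$, and \eqref{touch2} is false for $\kappa=cm$. Hence $u(x)\ge(1+c)\gamma'\ell(x)$, contrary to the definition of $\gamma$. Therefore $u/\ell\to1$.

{\sl Step 3.} Fix $\eps,\theta\in(0,1/2)$. For $x$ near the boundary we may use \eqref{touch} with $m=(1-\eps)\ell(x)$ and $\kappa=u(x)-m+\eps\le3\eps\ell(x)$. We obtain
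$$
e^\eps\liminf_{x\to\partial\Omega}\frac{\lambda e^u}{V\ell}\ge\frac{\mu(1-\eps)}{(1+\theta)^2}-\frac{6N\eps}{\theta^2}.
$$
Let $\eps\to0$ and then $\theta\to0$.
\end{proof}

\section{The threshold of solvability}\label{s-5}

\subsection{The maximal solution}

\begin{proposition}\label{max}
If \eqref{eq} has a sub-solution, then it has a solution $U_\lambda$ which dominates all sub-solutions. This solution is stable.
\end{proposition}

\begin{proof}
Take a constant $M_k$ so large that it is a super-solution in $G_k$ and bounds on $\overline G_k$ all sub-solutions in $G_{k+1}$. Monotone iteration starting from $M_k$, with boundary values $M_k$, produces a solution $u_k$ in $G_k$ which lies above every sub-solution in $G_{k+1}$. The sequence $u_k$ decreases and is bounded below by the given sub-solution. Its limit is $U_\lambda$.

If $U_\lambda$ were not stable, the operator $\L_\mu+\lambda e^{U_\lambda}$ would have a negative first Dirichlet eigenvalue $\nu$ in a smooth domain $G\Subset\Omega$, with eigenfunction $\varphi>0$. For small $\eps>0$,
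$$
\L_\mu(U_\lambda+\eps\varphi)+\lambda e^{U_\lambda+\eps\varphi}=\eps\nu\varphi+O(\eps^2\varphi^2)\le0\quad\text{in }G .
$$
Extending $\varphi$ by zero we would obtain a sub-solution in $\Omega$ exceeding $U_\lambda$ in $G$.
\end{proof}

Suppose that $U_{\lambda_1}$ exists and $\lambda<\lambda_1$. Then $U_{\lambda_1}+\log(\lambda_1/\lambda)$ is a sub-solution for $\lambda$, so $U_\lambda$ exists. With $z=U_\lambda-U_{\lambda_1}$ and $b=\lambda e^{U_\lambda}$ we have
\begin{equation}\label{z}
z\ge\log\frac{\lambda_1}\lambda,\qquad(\L_\mu+b)z=b\Big(z-1+\frac{\lambda_1}{\lambda}e^{-z}\Big)\ge b\log\frac{\lambda_1}{\lambda}.
\end{equation}
As noted in \cite{BMR10}, the constant $1$ is a sub-solution if
$$
\lambda\le\lambda_0:=\frac{\mu}{e\rho_0^2}.
$$
For these $\lambda$ we have $U_\lambda\ge1$, so $U_\lambda$ is large by Theorem \ref{t-asym}. We put $a=\lambda_0e^{U_{\lambda_0}}$ and record that
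\begin{equation}\label{a}
a=(\mu+o(1))V\ell\quad\text{as }x\to\partial\Omega .
\end{equation}

\subsection{Existence and nonexistence of solutions}

\begin{theorem}\label{t-thr}
Equation \eqref{eq} has a solution if and only if $\lambda\le\lambda^*$, where $\lambda^*$ is given by \eqref{formula}. Moreover $\lambda^*\ge\lambda_0$, and $\lambda^*=\infty$ if and only if $\mu\le C_H(\Omega)$. If $\mu>C_H(\Omega)$, then $U_\lambda\to U_{\lambda^*}$ locally uniformly as $\lambda\uparrow\lambda^*$, and
\begin{equation}\label{est}
\lambda^*\le\frac{\mu}{e(d-r)^2}+\frac{8N}{r^2}\quad\text{for }0<r<d:=\mathrm{dist}(S,\partial\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda\ge\lambda_0$ be the supremum of all $\lambda$ for which a sub-solution exists. Then $U_\lambda$ exists for all $\lambda<\Lambda$.

{\sl Step 1: the case $\mu\le C_H(\Omega)$.} Let $h>0$ solve $\L_\mu h=0$, let $\lambda>\lambda_0$ and put $\sigma=\log(\lambda/\lambda_0)$. By mollifying a characteristic function we find a smooth $\chi$ with $0\le\chi\le1$ and $|\Delta\chi|\le C_N\rho^{-2}$, equal to $1$ near $\partial\Omega$ and to $0$ outside $\Omega_\rho$. By \eqref{a} we can fix $\rho$ so small that $(\sigma+1)|\L_\mu\chi|\le a/2$ in $\Omega$. Next choose $\tau$ so large that $\tau h+(\sigma+1)\chi\ge\sigma+1$ in $\Omega$. The function $u=U_{\lambda_0}-\tau h-(\sigma+1)\chi$ satisfies $\L_\mu u\le-a/2$ and $\lambda e^u\le a/e$. It is a sub-solution, and so $\Lambda=\infty$.

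{\sl Step 2: the case $\mu>C_H(\Omega)$.} By \eqref{sign} and Lemma \ref{upper}(iii), $\Lambda$ obeys the bound \eqref{est}. By \eqref{z} and Lemma \ref{lower}(i), $U_\lambda$ decreases to a solution as $\lambda\uparrow\Lambda$, locally uniformly. This solution dominates every sub-solution for $\Lambda$, so it is $U_\Lambda$.

{\sl Step 3: $\Lambda\le\lambda^*$.} If $u$ solves \eqref{eq} and $\phi\in\mathcal A_\mu$, then $\int gu=\lambda\int\phi e^u$. By Young's inequality
$$
0=\int(gu-\lambda\phi e^u)\le\int\Big(g\log\frac g{\lambda\phi}-g\Big)=\int g\log\frac g\phi-\log\lambda-1 .
$$

{\sl Step 4: $\Lambda\ge\lambda^*$.} Let $\lambda>\Lambda$, so that $\mu>C_H(\Omega)$. There is $k$ such that no $u\in C^\infty(\R^N)$ satisfies $\L_\mu u+\lambda e^u<0$ on $\overline G_k$. Otherwise every $G_k$ would carry a solution, and Lemma \ref{lower}(i) would give one in $\Omega$. Consequently
$$
\{f\in C(\overline G_k):\ f>\L_\mu u+\lambda e^u\text{ on $\overline G_k$ for some }u\in C^\infty(\R^N)\}
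$$
is an open convex set not containing $0$. It is invariant under the addition of nonnegative functions. By the Hahn--Banach theorem there is a measure $\phi\ge0$, $\phi\ne0$, on $\overline G_k$ such that the distribution $g=-\L_\mu\phi$ satisfies
\begin{equation}\label{dual}
\langle g,u\rangle\le\lambda\int e^u\,d\phi\quad\text{for all }u\in C^\infty(\R^N).
\end{equation}
Large negative multiples of nonnegative $u$ show that $g$ is a nonnegative measure. Hence $\Delta\phi$ is a measure and $\phi\in L^1$. Also $g\ne0$ by the strong maximum principle, and we normalize its mass to be $1$.

By approximation \eqref{dual} holds for bounded Borel functions $u$. Large multiples of characteristic functions show that $g$ is absolutely continuous with respect to $\phi\,dx$. Thus $\phi\in\mathcal A_\mu$. Finally let $u$ be the truncation of $\log(g/\lambda\phi)$ at the levels $\pm n$. Then $gu-\lambda\phi e^u\ge-\lambda\phi$, and Fatou's lemma gives $\int g\log(g/\lambda\phi)\le1$. This implies $\lambda^*\le\lambda$.
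\end{proof}

\section{Existence of large solutions}\label{s-6}

\subsection{Boundary blow-up of the maximal solution}

\begin{theorem}\label{t-large}
Let $0<\lambda\le\lambda^*$ be finite. Then $U_\lambda$ is large in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is of class $C^2$ and $\mu\le1/4$;
\item[(b)] hypothesis {\rm(A)} holds;
\item[(c)] $\Omega$ is of class $C^2$ and $\lambda<\lambda^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $U=U_\lambda$. We may assume that $\lambda>\lambda_0$.

(a) Choose $\rho$ such that \eqref{psi} holds and $\mu V\ge\lambda e$ in $\Omega_\rho$. Then $1-C\psi$ is a sub-solution in $\Omega_\rho$ for every $C>0$. For large $C$ it is smaller than $U$ on $\Gamma_\rho$. So $\max\{U,1-C\psi\}$, continued by $U$, is a sub-solution in $\Omega$. By maximality $U\ge1-C\psi$ in $\Omega_\rho$, and Theorem \ref{t-asym} applies.

\smallskip

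For (b) and (c) put $\sigma=\log(\lambda/\lambda_0)$ and $\usup=U_{\lambda_0}-\sigma$. Then $\L_\mu\usup+\lambda e^{\usup}=\mu\sigma V>0$, and $U\le\usup$ by \eqref{z}. If $u$ is a solution in an open subset of $\Omega$ and $v=\usup-u-1$, then $\lambda e^u=ae^{-v-1}$. Since $se^{-s}\le1/2$ for all $s$,
\begin{equation}\label{key}
(\L_\mu+\lambda e^u)v=\mu(\sigma+1)V-a\big(1-(v+1)e^{-v-1}\big)\le q-\frac a4 .
\end{equation}
Here $q=(\mu(\sigma+1)V-a/4)_+$ has compact support in $\Omega$, by \eqref{a}.

\smallskip

(b) Monotone iteration starting from $\usup$ gives a solution $u_k$ in $G_k$, equal to $\usup$ on $\partial G_k$, which dominates all sub-solutions lying below $\usup$. In particular $U\le u_k$. Since $u_k<\usup$ in $G_k$, the perturbation argument of Proposition \ref{max} shows that $u_k$ is stable in $G_k$. The $u_k$ decrease to a solution above $U$, hence to $U$. Let $v_k=\usup-u_k-1$ and $v=\usup-U-1$. We test \eqref{key} with $(v_k)_+$ and use stability to get
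$$
\int_{G_k}a(v_k)_+\le4\int_{G_k}q(v_k)_+\le4\int_\Omega qv_+<\infty .
$$
Therefore $\int_\Omega av_+<\infty$. In a ball maximal solutions are radial. So in both cases of (A), \eqref{mean} and \eqref{a} show that $\langle v_+\rangle_x$ is bounded. The function $U_{\lambda_0}-U=v+1+\sigma$ is nonnegative and satisfies $\L_\mu(U_{\lambda_0}-U)=\lambda e^U-a\le0$. By \eqref{lmp} it is bounded, and hence $U$ is large.

\smallskip

(c) By (a) we may assume that $\mu>1/4$. Fix $\lambda_1\in(\lambda,\lambda^*)$, let $z$ and $b$ be as in \eqref{z}, and put $v=\usup-U-1$. By Lemma \ref{lower}(ii), $|v|+z\le C\ell$ near the boundary. In view of \eqref{key} and \eqref{a} there are $c,\rho>0$ such that
$$
\mathscr Mv\le0\quad\text{in }\Omega_\rho,\qquad\text{where }\mathscr M=\L_\mu+b+cV .
$$
We may also assume that $\Delta(\delta^{\pm1})\le3V\delta^{\pm1}$ in $\Omega_\rho$. Following the supersolution construction of \cite{Ag}, consider the geometric means
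$$
Z_\pm=z^{1-\theta}\delta^{\pm\theta},\qquad0<\theta<\min\{1,\,c/(\mu+3)\}.
$$
By concavity of the geometric mean and \eqref{z},
$$
-\frac{\Delta Z_\pm}{Z_\pm}\ge(1-\theta)(\mu V-b)-3\theta V>\mu V-b-cV .
$$
Thus $\mathscr MZ_\pm>0$. Since $\log(\lambda_1/\lambda)\le z\le C\ell$, we have $Z_+\to0$ and $v/Z_-\to0$ at $\partial\Omega$.

Choose $K>0$ with $v\le KZ_+$ on $\Gamma_\rho$. For $\eps>0$ the quotient $v/(KZ_++\eps Z_-)$ cannot have a positive maximum inside $\Omega_\rho$, so it is at most $1$. Letting $\eps\to0$ we find $v\le KZ_+$. Hence $U\ge\usup-1-o(1)$, and $U$ is large.
\end{proof}

\subsection{The extremal solution}
For $\mu>1/4$ and $\lambda=\lambda^*$ we use a blow-up argument. It leads to a free boundary problem, in which we write $t=y_N$. Let $\mathcal W$ be the set of bounded nonnegative functions $w\in C^1(\R^N)\cap W^{2,2}_{loc}(\R^N)$ which vanish for $t\le1/2$ and satisfy, with $P=\{w>0\}$,
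$$
\Delta w=\frac{\mu}{t^2}(1-w)\ \text{ in }P,\qquad Q(\phi):=\int\Big(|\nabla\phi|^2-\frac\mu{t^2}\phi^2\Big)\ge0\ \text{ for all }\phi\in C_c^\infty(P).
$$
Outside $P$ we have $\nabla w=0$, and $\Delta w=0$ almost everywhere. In particular $\Delta w$ is bounded, and pointwise limits of horizontal translates of $w$ belong to $\mathcal W$.

\begin{lemma}\label{liouville}
There is a constant $\mu_N$ such that $\mathcal W=\{0\}$ if $N\le4$ or $\mu\ge\mu_N$.
\end{lemma}

\begin{proof}
By truncation, every continuous $H^1$ function with compact support which vanishes outside $P$ is an $H^1$-limit of functions in $C_c^\infty(P)$. For a test function $\eta$ on $\R^N$ we therefore have
\begin{equation}\label{cacc}
0\le Q(w\eta)=\int w^2|\nabla\eta|^2-\mu\int t^{-2}w\eta^2 .
\end{equation}

{\sl Large $\mu$.} Let $j^2$ be the first Dirichlet eigenvalue of the unit ball and let $\mu\ge256j^2$. For $y\in P$ put $r=4jy_N/\sqrt\mu\le y_N/4$. In $B_{2r}(y)$ we have $j^2r^{-2}<\mu t^{-2}\le64j^2r^{-2}$. Since $Q\ge0$, the function $w$ has a zero in $B_r(y)$. Harnack's inequality for $w+1$ gives $w\le M_N$, a constant depending only on $N$. Insert $\eta=|y|^{-N/2}\zeta(y/R)$ in \eqref{cacc}, where $\zeta$ is a standard cut-off function. Because $|y|\ge t$,
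$$
\Big(\mu-\frac{N^2M_N}2\Big)\int t^{-2}w\eta^2\le CR^{-2}.
$$
Thus $w=0$ if in addition $\mu>N^2M_N/2$.

{\sl Dimensions $N\le4$.} We adapt the logarithmic cut-off argument known from the study of stable entire solutions \cite{BCN,DF}. With $\eta=\zeta(y/R)$, \eqref{cacc} bounds $\int t^{-2}w\eta^2$ and $Q(w\eta)$ by $CR^{N-2}$. As $w$ is bounded,
\begin{equation}\label{growth}
\int_{B_R}|\nabla w|^2\le CR^{N-2}\le CR^2\quad\text{for }R\ge1 .
\end{equation}
Let $N\ge2$. The derivative $\partial_1w$ solves $-\Delta f=\mu t^{-2}f$ in $P$ and vanishes outside $P$. Put $p=(\partial_1w)_+$. Testing with $p\eta^2$ gives $Q(p\eta)=\int p^2|\nabla\eta|^2$. Let $\eta_R$ be $1$ in $B_R$, $\log(R^2/|y|)/\log R$ in $B_{R^2}\setminus B_R$, and $0$ elsewhere. Then $Q(p\eta_R)\le C/\log R$ by \eqref{growth}. The Cauchy--Schwarz inequality for the nonnegative form $Q$ now shows that $-\Delta p=\mu t^{-2}p$ in $P$. By the strong maximum principle, in each component of $P$ either $\partial_1w>0$ or $\partial_1w\le0$ throughout.

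On a line parallel to $e_1$ the function $w$ is therefore monotone in every interval where it is positive, and no maximal interval of this kind is bounded. So the limits $w^\pm=\lim_{s\to\pm\infty}w(\cdot+se_1)$ exist, and $w\le\max\{w^+,w^-\}$. If $w\ne0$, one of them is a nonzero element of $\mathcal W$ independent of $y_1$. Repeating this for $y_2,\dots,y_{N-1}$ we arrive at a nonzero element $w=w(t)$.

Let $(s_1,s_2)$ be a maximal interval in which $w(e^s)>0$; note that $s_1>-\infty$. There $f(s)=w(e^s)-1$ solves $f''-f'+\mu f=0$, with $f(s_1)=-1$ and $f'(s_1)=0$. The quantity $f'^2+\mu f^2$ is strictly increasing. If $s_2<\infty$, it equals $\mu$ at both ends, which is impossible. If $s_2=\infty$, then $f$ is unbounded because both characteristic roots have positive real part. This is again a contradiction.
\end{proof}

\begin{theorem}\label{t-extr}
Let $\Omega$ be of class $C^2$ and $\mu>1/4$. If $N\le4$ or $\mu\ge\mu_N$, then $U_{\lambda^*}$ is large.
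\end{theorem}

\begin{proof}
Suppose not. Let $\lambda_n\uparrow\lambda^*$, $u_n=U_{\lambda_n}$ and $\eps_0=\min\{1/2,\mu/(40N)\}$. Each $u_n$ is large, so the set $\{u_n\le(1-\eps_0)\ell\}$ is compact in $\Omega$. By Theorem \ref{t-asym}, $\liminf_{x\to\partial\Omega}U_{\lambda^*}\le0$. Hence these sets are nonempty for large $n$, and if $x_n$ minimizes $\delta$ on them, then $\delta(x_n)\to0$. Define
$$
w_n=1-\frac{u_n\circ T_{x_n}}{\ell(x_n)} .
$$
By \eqref{flat} and Lemmas \ref{upper}(ii) and \ref{lower}(ii), both $w_n$ and $\Delta w_n$ are locally bounded in $\R^N_+$. A subsequence converges in $C^1_{loc}$ and weakly in $W^{2,2}_{loc}$ to a bounded function $w\ge0$. The choice of $x_n$ gives $w(e_N)\ge\eps_0$, and $w\le\eps_0$ for $t<1$.

On compact subsets of $P=\{w>0\}$ the rescaled nonlinear term
$$
\lambda_n\delta(x_n)^2e^{u_n\circ T_{x_n}}=\lambda_ne^{-\ell(x_n)w_n}
$$
tends to zero. So the equation for $u_n$ and its stability yield the equation and the inequality in the definition of $\mathcal W$.

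It remains to see that $w=0$ for $t\le1/2$. This is the usual nondegeneracy argument for obstacle problems \cite{Ca}. Let $\bar y\in P$ with $\bar t=\bar y_N\le1/2$, and let $B=B_{\bar t/2}(\bar y)$. In $B\cap P$ we have $\Delta w\ge2\mu/(9\bar t^{\,2})$. Thus $w-\mu|y-\bar y|^2/(9N\bar t^{\,2})$ is subharmonic there, and it is positive at $\bar y$. It must be positive at a boundary point of $B\cap P$, necessarily on $\partial B$. At that point $w>\mu/(36N)>\eps_0$, which is impossible. Hence $w$, extended by zero, is a nonzero element of $\mathcal W$. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{Uniqueness and multiplicity of large solutions}\label{s-7}

\subsection{Uniqueness}

\begin{theorem}\label{t-uniq}
{\rm(i)} A stable large solution coincides with $U_\lambda$. In particular there is at most one large solution if $\mu\le C_H(\Omega)$.

{\rm(ii)} If $\lambda^*<\infty$ and $U_{\lambda^*}$ is large, then it is the only sub-solution for $\lambda=\lambda^*$.
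\end{theorem}

\begin{proof}
(i) Let $u$ be large and stable, $b=\lambda e^u$ and $v=U_\lambda-u\ge0$. By Theorem \ref{t-asym}, $v\to0$ at $\partial\Omega$ and $(\mu V-b)_+$ has compact support. We test the equation $\L_\mu v+b(e^v-1)=0$ with $\phi=(v-\eps)_+$ and subtract the stability inequality for $\phi$. This gives
$$
\int b(e^v-1-v)\phi\le\eps\int(\mu V-b)\phi\le\eps\int(\mu V-b)_+v .
$$
Letting $\eps\to0$ we get $v=0$. If $\mu\le C_H(\Omega)$, every solution is stable.

(ii) Let $U=U_{\lambda^*}$ and $b=\lambda^*e^U$, and let $u\ne U$ be a sub-solution. Then $v=U-u\ge0$ satisfies $-\Delta v+bv\ge0$, so $v>0$. For $0<s\le1$ put $u_s=\frac12(U+u)-2s$. We have
$$
\L_\mu u_s+\lambda^*e^se^{u_s}\le2s\mu V-bD,\qquad D=\tfrac12(1+e^{-v})-e^{-s-v/2}.
$$
Now $D\ge\frac12(1-e^{-s})\ge s/4$, so the right-hand side is nonpositive where $b\ge8\mu V$. The remaining points lie in a compact subset of $\Omega$, on which $D\ge\frac12(1-e^{-v/2})^2$ is bounded below independently of $s$. For small $s$ the function $u_s$ is thus a sub-solution for $\lambda^*e^s$. This contradicts Proposition \ref{max} and Theorem \ref{t-thr}.
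\end{proof}

\subsection{A second large solution}

\begin{theorem}\label{t-two}
Let $\mu>C_H(\Omega)$ and $\lambda<\lambda^*$. There is a large solution different from $U_\lambda$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is of class $C^2$ and $\mu\le1/4$;
\item[(b)] hypothesis {\rm(A)} holds;
\item[(c)] $\Omega$ is of class $C^2$, $U_{\lambda^*}$ is large, and $\lambda$ is sufficiently close to $\lambda^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $b=\lambda e^{U_\lambda}$. The function $U_\lambda-v$ solves \eqref{eq} if and only if
\begin{equation}\label{veq}
-\Delta v=f(x,v):=\mu Vv-b(1-e^{-v}).
\end{equation}
We look for a positive solution tending to zero at $\partial\Omega$, and we redefine $f=0$ for $v<0$.

In case (c) we modify $f$ further. Fix $\rho$ so small that \eqref{psi} holds, $\overline{\Omega_\rho}\cap S=\emptyset$, and $\lambda^*e^{U_{\lambda^*}}\ge3\mu V$ in $\Omega_\rho$. By \eqref{z}, $b\ge3\mu V$ in $\Omega_\rho$ for all $\lambda\le\lambda^*$. For $x\in\Omega_\rho$ and $v>1$ we replace $f(x,\cdot)$ by its tangent at $v=1$. Then $f\le0$ in $\Omega_\rho$.

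In all cases $f(x,\cdot)$ is convex on $[0,\infty)$, and
\begin{equation}\label{fb}
0\le f(x,v)-(\mu V-b)v\le b\min\{v,\,v^2/2\}\quad\text{for }v\ge0 .
\end{equation}
Fix $\lambda_1\in(\lambda,\lambda^*)$. The function $z$ in \eqref{z} is bounded by Theorems \ref{t-large} and \ref{t-asym}. So \eqref{picone} gives a constant $\gamma>0$ with
\begin{equation}\label{strict}
\E_\mu(\phi)+\int b\phi^2\ge\gamma\int b\phi^2\quad\text{for all test functions }\phi .
\end{equation}

{\sl Step 1: solutions in $G_k$.} Let $F(x,v)=\int_0^vf(x,s)\,ds$ and $I(v)=\int(\frac12|\nabla v|^2-F(x,v))$ on $H^1_0(G_k)$. In case (b) for a ball we restrict $I$ to radial functions. By \eqref{fb} and \eqref{strict}, $I(v)\ge c_k\|v\|^2$ near the origin, with $c_k>0$. Moreover
$$
I(\tau\phi_0)\le\frac{\tau^2}2\E_\mu(\phi_0)+\tau\int b\phi_0\to-\infty\quad\text{as }\tau\to\infty .
$$
On $G_k$ we have $f(x,v)=m(x)v_++O(1)$, where $m$ is bounded and equals $\mu V$ near $S$. An unbounded Palais--Smale sequence would, after normalization, converge strongly to a nonzero solution of $-\Delta h=mh_+$ in $H^1_0(G_k)$. Then $h>0$, and \eqref{picone} would contradict $\E_\mu(\phi_0)<0$. So Palais--Smale sequences are bounded, and hence relatively compact.

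The mountain pass theorem \cite{AR} provides a solution $v_k>0$ of $-\Delta v=f(x,v)$ in $G_k$ with $I(v_k)\le\max_{\tau\ge0}I(\tau\phi_0)$. We extend it by zero. From \eqref{strict} and \eqref{fb} we obtain $\gamma\int bv_k^2\le\frac12\int bv_k^3$, so
\begin{equation}\label{nontriv}
\max v_k\ge2\gamma .
\end{equation}

{\sl Step 2: interior bounds.} Near $S$ the function $U_\lambda-v_k$ solves \eqref{eq}. By \eqref{sign}, $\min_Sv_k\le\max_SU_\lambda$. Since $|f(x,v)|\le(\mu V+b)v$, Harnack's inequality bounds $v_k$ on each compact subset of $\Omega$ for large $k$. The bound is uniform in $k$ and in $\lambda\in[\lambda^*/2,\lambda^*)$.

{\sl Step 3: decay at the boundary.} In case (a) we have $\L_\mu v_k\le0$, and in case (c) we have $-\Delta v_k\le0$ in $\Omega_\rho$. In both cases \eqref{psi}, Step 2 and the maximum principle give $v_k\le C\psi$ in $\Omega_\rho$, with the same uniformity.

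In case (b) we use the identity
$$
I(v_k)=I(v_k)-\tfrac12I'(v_k)v_k=\int bH(v_k),\qquad H(v)=\frac v2(1+e^{-v})-1+e^{-v}.
$$
Here $H(0)=H'(0)=0$ and $H''=\frac12ve^{-v}$, so $H$ is convex and strictly increasing on $[0,\infty)$. By Jensen's inequality, \eqref{mean} and Theorem \ref{t-asym}, $H(\langle v_k\rangle_x)\le C/\ell(x)$ near the boundary. As $\L_\mu v_k\le0$ in $\Omega$, \eqref{lmp} shows that $v_k(x)\to0$ as $x\to\partial\Omega$, uniformly in $k$.

{\sl Step 4: conclusion.} A subsequence of $v_k$ converges uniformly in $\Omega$ to a solution $v_\lambda\ge0$ of $-\Delta v=f(x,v)$ which tends to zero at $\partial\Omega$. It is nonzero by \eqref{nontriv}. This settles (a) and (b).

In case (c) we must show that $v_\lambda\le1$ for $\lambda$ near $\lambda^*$. By Steps 2 and 3, every sequence $\lambda_n\uparrow\lambda^*$ has a subsequence along which $v_{\lambda_n}$ converges uniformly. The limit $v\ge0$ is a bounded solution of the modified equation for $\lambda^*$. Choose $\tau\in(0,1)$ with $\tau v\le1$. By convexity $-\Delta(\tau v)\ge f(x,\tau v)$, and $f$ has not been modified at these values. So $U_{\lambda^*}-\tau v$ is a sub-solution for $\lambda^*$, and $v=0$ by Theorem \ref{t-uniq}(ii). Thus $v_\lambda\to0$ uniformly as $\lambda\uparrow\lambda^*$.
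\end{proof}

\begin{proof}[Proof of the main result]
Statements i) and ii) follow from Proposition \ref{max} and Theorems \ref{t-thr}, \ref{t-large} and \ref{t-uniq}(i). Statement iii) follows from cases (a) and (b) of Theorems \ref{t-large} and \ref{t-two}, together with Theorem \ref{t-uniq}(ii). Those cases of iv) not contained in iii) follow from Theorems \ref{t-extr}, \ref{t-uniq}(ii) and \ref{t-two}(c). Statement v) is Theorem \ref{t-asym}.
\end{proof}

\section{Irregular domains. Summary and open problems}\label{s-8}

The uniqueness assertion in i) holds in every bounded domain. In dimensions $N\ge3$ the existence assertion does not.

\begin{proposition}
Let $N\ge3$ and $\Omega=B_1(0)\setminus\{0\}$. Then $C_H(\Omega)>0$, but for every $\mu\in(0,1/4]$ equation \eqref{eq} has no large solution when $\lambda$ is sufficiently large.
\end{proposition}

\begin{proof}
Put $r=|x|$. The positivity of $C_H(\Omega)$ follows from $V\le r^{-2}+(1-r)^{-2}$ and the two classical Hardy inequalities. Let $\alpha\in(0,\frac{N-2}2]$ solve $\alpha(N-2-\alpha)=\mu$. Let $u$ be a large solution and let $f(r)$ be the mean of $r^\alpha u$ over the sphere of radius $r$. Then $(r^{N-1-2\alpha}f')'\ge0$ for $r<1/2$. If $f'<0$ at some point, then $f'\le-c/r$ near $0$, so $f\to\infty$ as $r\to0$. This contradicts \eqref{asym}. Thus $f$ is nondecreasing and positive near $0$, whence $f(1/4)>0$. For large $\lambda$ this is excluded by Lemma \ref{upper}(iii).
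\end{proof}

\subsection{Summary and open problems}
We return to the normalization $\lambda=1$ of \cite{BMR10}.

\begin{corollary}\label{gap}
Let $\Omega$ be of class $C^2$. Let $\mathcal N_R$ be the set of $\mu>0$ for which the equation with $\lambda=1$ has no large solution in $R\,\Omega$. For every $R>0$ there is $\eps_R>0$ such that
$$
\mathcal N_R\subset\{\mu:\ C_H(\Omega)+\eps_R<\mu<e\rho_0^2R^2\}.
$$
For every $\eps\in(0,1)$ and all sufficiently large $R$,
$$
\mathcal N_R\supset\big[C_H(\Omega)+\eps,\ (1-\eps)e\rho_0^2R^2\big].
$$
\end{corollary}

\begin{proof}
We work in $\Omega$ with $\lambda=R^2$. If $\mu\ge e\rho_0^2R^2$, then $\lambda\le\lambda_0$ and a large solution exists. Let $U$ be the large solution for the parameters $C_H(\Omega)$ and $3R^2$. Then
$$
\L_\mu U+2R^2e^U=-(\mu-C_H(\Omega))VU-R^2e^U .
$$
Since $U\ge0$ outside a compact set, this is negative when $\mu-C_H(\Omega)>0$ is small. For such $\mu$ we get $\lambda^*\ge2R^2>\lambda$, and the first inclusion follows.

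For large $\mu$ we may take for $S$ a ball of radius $r=\rho_0\mu^{-1/3}$ centered at a maximum point of $\delta$, because its first eigenvalue is less than $\mu/\rho_0^2$. Then \eqref{est} and $\lambda^*\ge\lambda_0$ give
$$
\lambda^*=\frac{\mu}{e\rho_0^2}\big(1+O(\mu^{-1/3})\big)\quad\text{as }\mu\to\infty .
$$
By \eqref{est}, $\lambda^*$ is also bounded when $\mu$ varies in a compact subset of $(C_H(\Omega),\infty)$. Hence $\lambda^*<R^2$ on the stated interval if $R$ is large.
\end{proof}

In the second interval there is no solution of any kind. So Question 1 of \cite{BMR10}, on solutions in $H^1_0$ for $\mu>C_H(\Omega)$, also has a negative answer in big domains.

The table shows what has been proved about the number of large solutions for $\mu>C_H(\Omega)$, under the hypotheses of the main result.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\lambda<\lambda^*$ & $\lambda=\lambda^*$ & $\lambda>\lambda^*$\\ \hline
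$N\le2$, or $\mu\le1/4$, or a ball & $\ge2$ & $1$ & $0$\\ \hline
$N\le4$, or $\mu\ge\mu_N$ & $\ge1$, and $\ge2$ near $\lambda^*$ & $1$ & $0$\\ \hline
all other cases & $\ge1$ & $\le1$ & $0$\\ \hline
\end{tabular}
\end{center}

\smallskip

The following questions are not settled here.
\begin{enumerate}
\item Is $U_{\lambda^*}$ large in every $C^2$ domain when $N\ge5$ and $1/4<\mu<\mu_N$? This is the only case in which the existence of a large solution remains undecided. It would suffice to extend Lemma \ref{liouville}.
\item For $N\ge3$ and $\mu>1/4$, is there a second large solution for every $\lambda<\lambda^*$ in every $C^2$ domain?
\item Is the set $\mathcal N_R$ always an interval?
\end{enumerate}

\end{document}
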